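# Pasting geodesics: a short proof of local product structure and the Bernoulli property on flat cone surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call, Constantine, Erchenko, Sawyer and Work proved that equilibrium states for the geodesic flow on a flat surface with large cone angles have local product structure and are Bernoulli, for Hölder potentials that are locally constant near the singular set. We give short proofs of both theorems, valid for every Hölder potential with a pressure gap. The key observation is that the returns of a geodesic to a single tangent vector form a full shift.

## 1. Introduction

### Setting

Let $S$ be a compact connected surface of genus at least 2, flat except at finitely many cone points of angle greater than $2\pi$. Its universal cover $\tilde S$ is CAT(0). So local geodesics in $\tilde S$ are minimizing, and a segment or ray is determined by its two ends.

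Let $GS$ be the compact space of unit-speed local geodesics $\gamma:\mathbb R\to S$, with the flow $(g_t\gamma)(s)=\gamma(s+t)$. For geodesics in $\tilde S$ put
$$d(\tilde\gamma,\tilde\eta)=\int_{\mathbb R} d(\tilde\gamma(s),\tilde\eta(s))\,e^{-2|s|}\,ds .$$
The distance on $GS$ is the minimum over lifts. It gives the topology of locally uniform convergence.

A geodesic *turns* at time $t$ if both angles it makes at $\gamma(t)$ exceed $\pi$. The set of geodesics that never turn is $\mathrm{Sing}$.

Fix a potential with $|\phi(\gamma)-\phi(\eta)|\le L\,d(\gamma,\eta)^\alpha$, and set
$$D=L/\alpha,\qquad \kappa=e^{10D}.$$
The pressure $P=P(\phi)<\infty$ is the supremum of $h_\mu(g_1)+\int\phi\,d\mu$ over invariant probability measures. An *equilibrium state* attains it.

If the *pressure gap* $P(\mathrm{Sing},\phi)<P(\phi)$ holds, there is a unique equilibrium state $\mu$, and it has the K-property [2, Theorem A]. It is then ergodic, so the gap forces $\mu(\mathrm{Sing})=0$. The gap holds whenever $\phi$ is locally constant near $\mathrm{Sing}$ [2, Theorem B].

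We recall the definitions of [1]. The local unstable set $W^u(x,\rho)$ is the projection of the set of geodesics at distance less than $\rho$ from $\tilde x$ that share its backward endpoint and lie at time 0 on the same horosphere about that endpoint. Using the forward endpoint gives $W^s(x,\rho)$. Dropping the horosphere condition from $W^s$ gives $W^{cs}$. The bracket $[\gamma,\eta]$ is the intersection of the local sets $W^{cs}(\gamma)$ and $W^u(\eta)$. A *flow box* centered at $x$ is a set
$$B=\{g_t[\gamma,\eta]:\ \gamma\in W^u(x,\rho),\ \eta\in W^s(x,\rho),\ |t|\le\tau\}.$$
Given measures $\nu^u$ on $W^u(x,\rho)$ and $\nu^{cs}$ on $g_{[-\tau,\tau]}W^s(x,\rho)$, let $\nu^u\otimes\nu^{cs}$ be the image of their product under the bracket. The measure $\mu$ has *local product structure* on $B$ if $\mu|_B\ll\nu^u\otimes\nu^{cs}$ for some such measures.

### Results

**Theorem 1.** *Let $\mu$ be an equilibrium state of a Hölder potential $\phi$, with $\mu(\mathrm{Sing})=0$. For $\mu$-almost every $x$, every sufficiently small flow box $B$ centered at $x$ is a neighborhood of $x$, and there are finite measures $\nu^u,\nu^{cs}$ with*
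$$\kappa^{-1}\,\nu^u\otimes\nu^{cs}\ \le\ \mu|_B\ \le\ \kappa\,\nu^u\otimes\nu^{cs}.$$
*Countably many such boxes cover a set of full measure. Hence, for each $\varepsilon>0$, finitely many cover a set of measure greater than $1-\varepsilon$.*

**Theorem 2.** *If $\phi$ is Hölder and has the pressure gap, then $(GS,\mu,g_t)$ is isomorphic to a Bernoulli shift for every $t\ne0$.*

### Previous work and what is new

The two main theorems of [1], Theorems A and B, give local product structure and the Bernoulli property when $\phi$ is also locally constant near $\mathrm{Sing}$. That is the only proof I know on these surfaces. It starts from the non-uniform Gibbs bounds of Climenhaga and Thompson [8], proves a global Bowen property, and estimates conditional measures with refining partitions adapted to Bowen balls. It then carries out the rectangle construction of Ornstein–Weiss [15] and Chernov–Haskell [7].

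For $\phi=0$, product structure also follows from Ricks's construction [16]. On smooth rank one manifolds there are approaches through symbolic dynamics [3] and Patterson–Sullivan theory [17]. Markov flows with bounded roof are treated in [12].

Theorems 1 and 2 contain Theorems A and B. They remove the local constancy assumption, and they give one explicit constant for all boxes. The main contribution is the proof, which has two ideas.

1. Geodesics with the same tangent vector can be cut and pasted exactly. The variational principle alone then shows that past and future are independent up to the factor $\kappa$ (§§2–4). No specification, Gibbs bounds, Bowen balls or Markov partitions are imported.
2. After a small random time shift, the law of the distant future given the past is absolutely continuous. Reverse martingale convergence then replaces the rectangle construction (§5).

Theorem 1 uses only textbook geometry and ergodic theory. Theorem 2 also uses the K-property from [2] and two theorems of Ornstein, as [1] does. No result of [1] is used. An appendix, not needed for the main theorems, gives short proofs of the two remaining theorems of [1].

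## 2. Equilibrium states on a full shift

Let $A$ be countable and let $\sigma$ be the shift on $A^{\mathbb Z}$. Write $x^-=(x_i)_{i<0}$ and $x^+=(x_i)_{i\ge0}$, and let $\nu^\pm$ denote the corresponding marginals of a measure $\nu$. Results like the next one are known [6, 13]. We give a direct proof, based on Bowen's counting argument [4].

**Proposition 3.** *Let $\Phi:A^{\mathbb Z}\to\mathbb R$ be Borel. Suppose its Birkhoff sums satisfy $|S_n\Phi(x)-S_n\Phi(y)|\le D$ whenever $x_i=y_i$ for $0\le i<n$. Assume that*

* *(a) $h(m)+\int\Phi\,dm\le0$ for every invariant probability $m$ using only finitely many letters;*
* *(b) $\nu$ is an invariant probability with $\Phi\in L^1(\nu)$ and $h(\nu)+\int\Phi\,d\nu=0$.*

*Then $\kappa^{-1}\,\nu^-\times\nu^+\le\nu\le\kappa\,\nu^-\times\nu^+$.*

*Proof.* For a word $u$ of length $n$, let $[u]=\{x:x_0\cdots x_{n-1}=u\}$ and put
$$w(u)=\exp\sup_{[u]}S_n\Phi,\qquad Z_n=\sum_{|u|=n}w(u).$$
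The empty word has weight 1. On $[u]$ we have $\log w(u)-D\le S_n\Phi\le\log w(u)$, so
$$e^{-kD}\,w(u_1)\cdots w(u_k)\le w(u_1\cdots u_k)\le w(u_1)\cdots w(u_k).\tag{1}$$

*Step 1: $1\le Z_n\le e^D$.* Take a finite set of words of length $n$, of total weight $Z$. Concatenate independent words from this set, chosen with probabilities $p(u)=w(u)/Z$, and average the resulting measure over $n$ shifts. This gives an invariant measure $m$. By (a),
$$0\ge n\Big(h(m)+\int\Phi\,dm\Big)\ge\sum_u p(u)\log\frac{w(u)}{p(u)}-D=\log Z-D.$$
Hence $Z_n\le e^D$.

Let $H_n=-\sum_{|u|=n}\nu[u]\log\nu[u]$. Since $\Phi\in L^1(\nu)$, the sum $\sum\nu[u]\log w(u)$ converges absolutely. Jensen's inequality gives $H_n+\sum\nu[u]\log w(u)\le\log Z_n$. So $H_n$ is finite, and $H_n\ge nh(\nu)$. Also $\sum\nu[u]\log w(u)\ge n\int\Phi\,d\nu$. Thus (b) gives
$$0\le\sum_{|u|=n}\nu[u]\log\frac{w(u)}{\nu[u]}\le\log Z_n .\tag{2}$$

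*Step 2: there is an invariant probability $m$ with*
$$e^{-4D}w(u)\le m[u]\le e^{2D}w(u)\quad\text{for every word }u.\tag{3}$$
Choose a word of length $N$ with probabilities $w/Z_N$. By (1) and Step 1, the probability that $u$ occurs at any given position where it fits lies between the bounds in (3). Let $m_N[u]$ be the expected number of occurrences of $u$, divided by $N$. Then $\sum_{a\in A}m_N[a]=1$, and both $\sum_a m_N[ua]$ and $\sum_a m_N[au]$ are within $1/N$ of $m_N[u]$.

Pass to a subsequence along which every $m_N[u]$ converges, and call the limit $m[u]$. The terms of the three sums are bounded by a constant times $w(a)$, which is summable. Hence $\sum_a m[a]=1$ and $\sum_a m[ua]=m[u]=\sum_a m[au]$. These numbers define an invariant probability satisfying (3).

By (1) and (3), the ratio $m[uu']/(m[u]\,m[u'])$ lies in $[\kappa^{-1},\kappa]$. Therefore
$$\kappa^{-1}\,m^-\times m^+\le m\le\kappa\,m^-\times m^+.\tag{4}$$

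*Step 3: $\nu=m$.* An invariant set $E$ agrees modulo $m$ with a set depending only on $x^-$, and also with one depending only on $x^+$. So (4) gives $0=m(E\cap E^c)\ge\kappa^{-1}m(E)m(E^c)$. Thus $m$ is ergodic.

Let $f_n$ be the density of $\nu$ with respect to $m$ on the coordinates $-n,\dots,n$. By (2) and (3), $\int f_n\log f_n\,dm\le4D$. The martingale $(f_n)$ is therefore uniformly integrable, so $\nu\ll m$. Since $\nu$ is invariant and $m$ is ergodic, $\nu=m$. ∎

## 3. Returns to a tangent vector

**Lemma 4.** *If $\gamma=\eta$ on $[0,T]$, then $\int_0^T|\phi(g_t\gamma)-\phi(g_t\eta)|\,dt\le D$.*

*Proof.* Take lifts that agree on $[0,T]$. Then $d(\tilde\gamma(s),\tilde\eta(s))\le2\operatorname{dist}(s,[0,T])$. For $0\le t\le T$ this gives
$$d(g_t\gamma,g_t\eta)\le\tfrac12\big(e^{-2t}+e^{-2(T-t)}\big)\le e^{-2\min(t,T-t)}.$$
The integral is thus at most $2L\int_0^\infty e^{-2\alpha t}dt=D$. ∎

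Let $v$ be a unit tangent vector at a point of $S$ that is not a cone point, and put
$$\Sigma_v=\{\gamma\in GS:\dot\gamma(0)=v\}.$$
Call $\gamma^-=\gamma|_{(-\infty,0]}$ the past of $\gamma$, and $\gamma^+=\gamma|_{[0,\infty)}$ its future. Being a geodesic is a local condition. So the past of any element of $\Sigma_v$ can be pasted to the future of any other:
$$\Sigma_v=\Sigma_v^-\times\Sigma_v^+ .$$

Let $\ell_0>0$ be the length of a shortest noncontractible loop in $S$. Geodesic loops are noncontractible, so successive visits of an orbit to $\Sigma_v$ are at least $\ell_0$ apart. Hence $(\gamma,t)\mapsto g_t\gamma$ is injective on $\Sigma_v\times I$ for any interval $I$ shorter than $\ell_0$. For an invariant probability $\mu$, invariance gives a finite measure $\mu_v$ on $\Sigma_v$ such that
$$\mu=\mu_v\times dt\quad\text{on }g_I\Sigma_v.\tag{5}$$
Write $|\mu_v|$ for its total mass.

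**Proposition 5.** *If $\mu$ is an equilibrium state and $\mu_v\ne0$, then $\nu=\mu_v/|\mu_v|$ satisfies*
$$\kappa^{-1}\,\nu^-\times\nu^+\le\nu\le\kappa\,\nu^-\times\nu^+,$$
*where $\nu^-$ and $\nu^+$ are the laws of the past and the future.*

*Proof.* Let $A$ be the set of geodesic loops that start and end with tangent vector $v$ and do not have tangent vector $v$ in between. Write $\ell(a)$ for the length of $a\in A$. Distinct loops represent distinct elements of the fundamental group, so $A$ is countable.

Any concatenation of these loops is a geodesic. This identifies $A^{\mathbb Z}$ with the set of elements of $\Sigma_v$ that return infinitely often in both time directions, with the loop $x_0$ starting at time 0. That set has full $\nu$-measure by Poincaré recurrence. The past and future are $x^-$ and $x^+$, the first return map is $\sigma$, and the return time is $\ell(x_0)$.

The flow on the invariant set $X=g_{\mathbb R}(A^{\mathbb Z})$ is thus the suspension of the full shift with roof $\ell(x_0)$, and $\mu(\,\cdot\mid X)$ is the suspension of $\nu$. In particular, $\nu$ is shift invariant and $\int\ell(x_0)\,d\nu<\infty$. Since entropy is affine, $\mu(\,\cdot\mid X)$ is an equilibrium state.

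Put
$$\Phi(x)=\int_0^{\ell(x_0)}\big(\phi(g_tx)-P\big)\,dt .$$
Then $\Phi\in L^1(\nu)$, and Lemma 4 gives the bound on Birkhoff sums required in Proposition 3. If $m$ is a shift-invariant probability with integrable roof, and $\hat m$ is its suspension, Abramov's formula gives
$$h_{\hat m}(g_1)+\int\phi\,d\hat m-P=\frac{h(m)+\int\Phi\,dm}{\int\ell(x_0)\,dm}.$$
The left side is at most 0, and it equals 0 for $m=\nu$. So Proposition 3 applies. ∎

## 4. Proof of Theorem 1

It remains to see that a flow box is a thickened product subset of some $\Sigma_v$.

**Lemma 6.** *If $\tilde x$ turns at $q=\tilde x(t_0)$, then every geodesic $\tilde\gamma$ close enough to $\tilde x$ passes through $q$, at a time close to $t_0$.*

*Proof.* Fix a small $r>0$. For $\tilde\gamma$ close to $\tilde x$, the segments from $q$ to $\tilde\gamma(t_0-r)$ and to $\tilde\gamma(t_0+r)$ still make two angles greater than $\pi$. Their union is therefore a geodesic. By uniqueness it is $\tilde\gamma|_{[t_0-r,t_0+r]}$. ∎

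*Proof of Theorem 1.* By recurrence and $\mu(\mathrm{Sing})=0$, almost every $x$ turns at some time $t_-<0$ and at some time $t_+>0$. Also $x(0)$ is almost surely not a cone point, because each geodesic meets cone points at a discrete set of times. Fix such an $x$ and let $v=\dot x(0)$.

By Lemma 6, every geodesic near $\tilde x$ agrees with $\tilde x$ on $[t_-,t_+]$ after a small time shift. If it also has the same backward endpoint as $\tilde x$, then by uniqueness of rays this agreement extends to $(-\infty,t_+]$. The horosphere condition says exactly that the time shift is zero. The same reasoning applies to the forward endpoint. So for small $\rho$, inside $\Sigma_v^-\times\Sigma_v^+$,
$$W^u(x,\rho)=\{x^-\}\times U^+,\qquad W^s(x,\rho)=U^-\times\{x^+\},$$
where $U^\pm$ are open neighborhoods of $x^\pm$.

Let $\gamma\in W^u(x,\rho)$ and $\eta\in W^s(x,\rho)$. The pasted geodesic $(\eta^-,\gamma^+)$ lies in $W^s(\gamma,\rho)\cap W^u(\eta,\rho)$. The bracket is single-valued near $x$, because nearby geodesics pass through $\tilde x(0)$ and so are determined by their endpoints up to a time shift. Hence $[\gamma,g_t\eta]=g_t(\eta^-,\gamma^+)$ for small $t$, and
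$$B=g_{[-\tau,\tau]}(U^-\times U^+).$$
This is a neighborhood of $x$, since every geodesic near $x$ has a small time shift lying in $\Sigma_v$.

If $\mu_v=0$, then $\mu(B)=0$ and we take zero measures. Otherwise (5) and Proposition 5 give the stated bounds, with
$$\nu^u=\nu^+|_{U^+},\qquad \nu^{cs}=|\mu_v|\;\nu^-|_{U^-}\times dt .$$
Finally, $GS$ is second countable, so countably many of these neighborhoods cover a set of full measure. ∎

It follows that the conditional measures on the unstable leaves of $B$ have densities in $[\kappa^{-2},\kappa^2]$ with respect to normalized $\nu^u$. So center-stable holonomy between almost any two leaves has Jacobian in $[\kappa^{-4},\kappa^4]$. This recovers the holonomy estimate of [1], with a uniform constant.

## 5. Proof of Theorem 2

A stationary finite-valued process $(Y_j)$ is *very weak Bernoulli* if for each $\varepsilon>0$ there is an $n$ such that, for all $k$,
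$$\mathbb E\,\bar d_n\big(\operatorname{Law}(Y_1,\dots,Y_n\mid Y_{-k},\dots,Y_0),\ \operatorname{Law}(Y_1,\dots,Y_n)\big)<\varepsilon .$$
Here $\bar d_n$ is the least expected fraction of disagreements over all couplings. We use three classical facts.

* A very weak Bernoulli process generates a Bernoulli factor (Ornstein [14]; [15, Theorem A]).
* A system generated by an increasing sequence of Bernoulli factors is Bernoulli ([14]; [15, Theorem B]).
* In a K-system, the process defined by any finite partition has a trivial tail (Rokhlin–Sinai).

The argument adapts Ledrappier's criterion for the weak Bernoulli property [11] to flows, by adding a random time shift.

Since the inverse of a Bernoulli shift is Bernoulli, it suffices to treat $g_T$ with $T>0$. Let $\xi(\gamma)$ be a finite-valued Borel function of $\gamma|_{[-T,0]}$. Put
$$Y_j=\xi\circ g_{jT},\qquad \mathcal T_N=\sigma(Y_j:j\ge N).$$
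A suitable refining sequence of such functions generates the Borel $\sigma$-algebra under $g_T$. So it suffices to show that $(Y_j)$ is very weak Bernoulli.

**The past.** By §4, some $\mu_v$ is nonzero. By ergodicity, $\mu$ is the suspension of the measure $\nu$ of Proposition 5. Let $\gamma$ have law $\mu$. Write $\gamma=g_{-r}x$, where $x\in A^{\mathbb Z}$ and $r\ge0$ is the time of the next visit to $\Sigma_v$. The law of $(x,r)$ is proportional to
$$\mathbf 1\{0\le r<\ell(x_{-1})\}\,d\nu(x)\,dr .$$
The pair $\omega=(x^-,r)$ determines $Y_j(\gamma)$ for all $j\le0$. The indicator above depends only on $\omega$. So by Proposition 5, the conditional law of $x^+$ given $\omega$ is at most $\kappa\nu^+$.

**The time shift.** Fix $\varepsilon>0$. The flow acts continuously on $L^1(\mu)$, so there is $\delta\in(0,\ell_0)$ with $\mu(\xi\circ g_s\ne\xi)<\varepsilon$ for $0\le s\le\delta$. Let $\theta$ be uniform on $[0,\delta]$ and independent of $\gamma$. Put $\gamma^*=g_\theta\gamma=g_{\theta-r}x$. Then
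$$\mathbb P\big(Y_j(\gamma^*)\ne Y_j(\gamma)\big)<\varepsilon\quad\text{for every }j.\tag{6}$$

Fix $\omega$, and let $E\in\mathcal T_N$ with $(N-1)T\ge r$. Whether $\gamma^*\in E$ then depends only on $x^+$ and $\theta$. By (5) and invariance,
$$\mathbb P(\gamma^*\in E\mid\omega)\le\frac\kappa\delta\int_0^\delta\nu\{y:g_{s-r}y\in E\}\,ds\le\frac{\kappa}{\delta|\mu_v|}\,\mu(E).$$
So for large $N$, the conditional law of $\gamma^*$ on $\mathcal T_N$ has a density with respect to $\mu$. These densities form a reverse martingale. Since the tail is trivial, they converge to 1 in $L^1(\mu)$. Thus, for almost every $\omega$,
$$\Delta_N(\omega):=\sup_{E\in\mathcal T_N}\big|\mathbb P(\gamma^*\in E\mid\omega)-\mu(E)\big|\longrightarrow0 .$$

**The coupling.** By bounded convergence, choose $N$ with $\mathbb E\Delta_N<\varepsilon$. Then choose $n>\max(N,N/\varepsilon)$. Conditionally on $\omega$, maximal coupling gives a random word $(Y'_1,\dots,Y'_n)$ with two properties:

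* it has the $\mu$-law of $(Y_1,\dots,Y_n)$;
* $Y'_j=Y_j(\gamma^*)$ for all $N\le j\le n$, except with probability at most $\Delta_N(\omega)$.

By the first property, this word is independent of $\omega$, and hence of $(Y_j(\gamma))_{j\le0}$. By the second property and (6),
$$\frac1n\sum_{j=1}^n\mathbb P\big(Y'_j\ne Y_j(\gamma)\big)\le\frac Nn+\mathbb E\Delta_N+\varepsilon<3\varepsilon .$$
Conditioning this coupling on $Y_{-k}(\gamma),\dots,Y_0(\gamma)$ shows that $(Y_j)$ is very weak Bernoulli. ∎

## Appendix. The other two theorems of [1]

### A. The global Bowen property

**Proposition 7** ([1, Theorem C]). *Suppose $\phi$ is also locally constant near $\mathrm{Sing}$. Then there is $\varepsilon>0$ such that $\big|\int_0^T(\phi(g_t\gamma)-\phi(g_t\eta))\,dt\big|$ is bounded uniformly over all $T,\gamma,\eta$ with $d(g_t\gamma,g_t\eta)\le\varepsilon$ on $[0,T]$.*

*Proof.* Every geodesic either turns or has a neighborhood on which $\phi$ is constant. By Lemma 6 and compactness, there are $\varepsilon<\ell_0/2$ and $R$ with the following property. If $d(\tilde\gamma,\tilde\eta)\le\varepsilon$, then $d(\tilde\gamma(0),\tilde\eta(0))\le1$, and either $\phi(\gamma)=\phi(\eta)$ or $\tilde\gamma([-R,R])$ meets $\tilde\eta(\mathbb R)$.

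Distinct lifts of a geodesic are at least $\ell_0$ apart. So by continuity we can choose lifts with $d(g_t\tilde\gamma,g_t\tilde\eta)\le\varepsilon$ throughout $[0,T]$. The set $I=\{t:\tilde\gamma(t)\in\tilde\eta(\mathbb R)\}$ is an interval, possibly empty. The integrand vanishes at distance more than $R$ from $I$, so times outside $I$ contribute at most $4R\|\phi\|_\infty$.

If $I\cap[0,T]$ has length at most 1, it contributes at most $2\|\phi\|_\infty$. Otherwise the bound $d(\tilde\gamma(t),\tilde\eta(t))\le1$ forces $\tilde\gamma(t)=\tilde\eta(t+s)$ there, with $|s|\le1$. By Lemma 4 it then contributes at most $D+2\|\phi\|_\infty$. ∎

### B. Rank one manifolds

Let $M$ be a closed rank one manifold of nonpositive curvature, and let $\mathrm{Sing}\subset T^1M$ be the set of vectors of higher rank. Let $\phi$ be Hölder with the pressure gap, which holds if $\phi$ is locally constant near $\mathrm{Sing}$. There is then a unique equilibrium state $\mu$, and $\mu(\mathrm{Sing})=0$ [5, Theorems A and B]. Small flow boxes centered at rank one vectors are neighborhoods of their centers [5, Lemma 4.4]. So the following contains [1, Theorem D].

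**Theorem 8.** *The measure $\mu$ has local product structure on every sufficiently small flow box centered at a rank one vector.*

We prove absolute continuity, which is the definition in [1]. We do not recover the two-sided bounds that the proof in [1] also yields in this setting.

Measure the distance between two vectors by the maximal distance between their geodesics over $[0,1]$. We use one counting estimate [8, Lemma 4.11], whose hypotheses are verified in [5]. For small $\varepsilon$ there is $C$ such that, for every $n$, every $(n,\varepsilon)$-separated set $E$ satisfies
$$\sum_{v\in E}\exp\int_0^n\phi(g_tv)\,dt\le Ce^{nP}.\tag{7}$$
The idea of using the entropy of the position in the deck group comes from random walks [10].

*Proof.* Let $x$ be the center of the box. Choose a bounded Borel fundamental domain $F\subset\tilde M$ whose interior contains a lift $o$ of the footpoint of $x$. For $v\in T^1M$, let $c_v$ be the lifted geodesic starting in $F$. Define the deck transformation $a_n(v)$ by $c_v(n)\in a_n(v)F$. Then $a_{n+k}=a_n\cdot(a_k\circ g_n)$, so the Shannon entropy $H(a_n)$ under $\mu$ is subadditive. With $h=h_\mu(g_1)$, we claim that
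$$nh\le H(a_n)\le nh+C'.\tag{8}$$
Cut $F$ into $N$ pieces of diameter less than $\varepsilon$. Define the *type* of $v$ to be the pair of pieces containing $c_v(0)$ and $a_n(v)^{-1}c_v(n)$.

*Lower bound.* Let $\xi$ be a finite partition with null boundaries. By convexity of distance, $a_n(v)$ and the type of $v$ determine $g_jv$ to within $\varepsilon$ for $0\le j<n$. They therefore determine $\xi(g_jv)$ with an error probability that tends to 0 with $\varepsilon$, uniformly in $j$ and $n$. Fano's inequality gives
$$H\Big(\bigvee_{0\le j<n}g_{-j}\xi\Big)\le H(a_n)+2\log N+n\beta(\varepsilon),\qquad\text{where }\beta(\varepsilon)\to0 .$$
Such partitions exist with arbitrarily small diameter. So $h\le\lim H(a_n)/n=\inf H(a_n)/n$.

*Upper bound.* Fix a small $\varepsilon$, less than half the injectivity radius. For each value $a$ of $a_n$ with positive probability, choose $v_a\in\{a_n=a\}$ at which $\int_0^n\phi\circ g_t\,dt$ is at least its mean over that set. If $v_a$ and $v_b$ have the same type and are not $(n,\varepsilon)$-separated, their lifts stay $\varepsilon$-close up to time $n$. This forces $a=b$. So the $v_a$ form at most $N^2$ separated sets. Jensen's inequality and (7) give
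$$H(a_n)+n\int\phi\,d\mu\le\log(N^2C)+nP .$$
Since $P=h+\int\phi\,d\mu$, this proves (8).

Now $a_{-n}^{-1}=a_n\circ g_{-n}$ and $a_{-n}^{-1}a_n=a_{2n}\circ g_{-n}$. So (8) bounds the mutual information:
$$I(a_{-n};a_n)\le2H(a_n)-H(a_{2n})\le2C'.$$
In the visual compactification, $(a_{-n}o,a_no)$ converges to $(c_v(-\infty),c_v(+\infty))$. Let $J$ be the law of this pair of endpoints, with marginals $J^\pm$. Relative entropy is jointly lower semicontinuous under weak convergence. So $J$ has finite entropy relative to $J^-\times J^+$, and hence $J\ll J^-\times J^+$.

In a small box $B$, the vector $g_t[\gamma,\eta]$ has the forward endpoint of $\gamma$ and the backward endpoint of $\eta$. Vectors near $x$ have rank one. So by the flat strip theorem, these endpoint maps are injective on $W^u(x,\rho)$ and $W^s(x,\rho)$ respectively. Pull back $J^+$ and $J^-$ by them to obtain $\nu^u$ and $\nu^s$.

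By invariance, $\mu|_B=\lambda\times dt$ in the coordinates $((\gamma,\eta),t)$, for some measure $\lambda$. The endpoint maps send $2\tau\lambda$ to a measure bounded by $J$, so $\lambda\ll\nu^u\times\nu^s$. Thus $\mu|_B\ll\nu^u\otimes(\nu^s\times dt)$. ∎
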